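\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta,urlcolor=cyan]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fj}{\mathfrak j}
\newcommand{\bA}{\mathbf A}
\newcommand{\bbf}{\mathbf f}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\gitq}{/\hspace{-0.1cm}/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
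\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Associated forms over a ring]{Associated Forms in Any Number of Variables:\\ The Optimal Base Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper and Isaev showed that every regular invariant of nondegenerate complex binary forms can be written as an invariant of the associated form, with a power of the catalecticant as denominator. We extend this theorem to forms of degree $d\ge3$ in $n\ge2$ variables over a commutative ring $R$, and we determine exactly when the extension holds. Assume that $d(d-1)$ is a unit in $R$, as is needed to define the associated form. Then the theorem holds over $R$ if and only if $\kappa!$ is a unit in $R$, where $\kappa=\max(d,n-2)$ for $d\ge4$ and $\kappa=\max(3,n-3)$ for $d=3$. In each remaining characteristic even the weaker conjecture of Alper, Eastwood and Isaev, proved over $\CC$ by Fedorchuk and Isaev, is false.
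\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix $n\ge2$ and $d\ge3$, and put $\nu:=n(d-2)$. Let $R$ be a commutative ring in which $d(d-1)$ is invertible, and let $S_j$ be the space of forms of degree $j$ in $x_1,\dots,x_n$ over $R$. We write $\cU\subset S_d$ for the affine scheme of nondegenerate forms, that is, the complement of the discriminant. The Milnor algebra $M(f)$ of $f\in\cU$ is the quotient of the polynomial ring by the Jacobian ideal $\fj(f)$. Its top graded piece has degree $\nu$ and is freely generated by the Hessian of $f$. Hence there is a unique linear functional
$$A(f)\in D:=S_\nu^\vee$$
that vanishes on $\fj(f)_\nu$ and sends the Hessian to $1$. This is the {\it associated form} of $f$. The module $D$ consists of the divided power forms of degree $\nu$ in the dual variables. Over $\CC$, the polar pairing identifies $\nu!\,A(f)$ with the form studied in \cite{EI}, \cite{AI1}, \cite{AI2}. The assumption on $R$ is forced by the definition. In a characteristic dividing $d$ no Milnor algebra is finite-dimensional, and in a characteristic dividing $d-1$ the Hessian is zero in $M(f)$.

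Associated forms were introduced in order to read off a homogeneous hypersurface singularity from its Milnor algebra, and so to make the Mather--Yau theorem explicit. This led to the following statement, proposed over $\CC$ in \cite{EI} and \cite{AI1}.

\begin{conjecture}\label{C:main}
Each $\GL_n$-invariant regular function $I$ on $\cU$ equals $J\circ A$ for some $\GL_n$-invariant rational function $J$ on $D$ that is regular along $A(\cU)$.
\end{conjecture}

For complex binary forms, Alper and Isaev proved more: $J$ can be chosen regular wherever the catalecticant is nonzero \cite[Thm.~1.2]{AI2}. For arbitrary $n$, Fedorchuk showed that associated forms are semistable \cite{F}. Fedorchuk and Isaev then established their polystability \cite{FI1} and proved that $A$ induces a locally closed immersion of GIT quotients \cite{FI2}, which settles Conjecture \ref{C:main} over $\CC$. These articles do not provide a substitute for the catalecticant. One was asked for in \cite{I}, where it was found for ternary cubics. Their setting is characteristic zero, and the case of positive characteristic is explicitly left open in \cite{FI1}.

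In this paper we prove the theorem of Alper and Isaev for every $n$ and find all rings over which it is true. The definition of $A(f)$ extends to an $n$-tuple $\bbf$ of forms of degree $d-1$ with invertible resultant, giving $\bA(\bbf)\in D$. By a {\it catalecticant over $R$} we mean a homogeneous $\SL_n$-invariant polynomial $\Cat$ on $D$ that satisfies an identity
\begin{equation}\label{E:cat}
\Cat(\bA(\bbf))=c\cdot\Res(\bbf)^{-j}\qquad\text{with $c\in R^\times$ and $j\ge1$.}
\end{equation}
For $n=2$ the classical catalecticant has this property. By \eqref{E:cat}, the morphism $A$ takes values in the open subscheme $D_{\Cat}$ where $\Cat$ is invertible. Invariance is always meant under the group scheme. Set
$$\kappa:=\begin{cases}\max(d,\,n-2)&\text{if }d\ge4,\\ \max(3,\,n-3)&\text{if }d=3.\end{cases}$$

\begin{theorem}\label{T:main}
Let $n\ge2$, $d\ge3$, and let $R$ be a commutative ring in which $d(d-1)$ is invertible. Then a catalecticant over $R$ exists, and if $R\supseteq\QQ$ there is one of degree $(n-1)!\,(d-1)^{n-1}$. For any catalecticant $\Cat$ the following are equivalent:
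\begin{enumerate}
\item each $\GL_n$-invariant regular function $I$ on $\cU$ equals $J\circ A$ for some $\GL_n$-invariant regular function $J$ on $D_{\Cat}$;
\item $\kappa!$ is invertible in $R$.
\end{enumerate}
\end{theorem}

The theorem of \cite{AI2} is the case $n=2$, $R=\CC$. Already for complex forms we gain control of the coefficients: passing from $I$ to $J$ requires dividing only by primes $p\le\kappa$, and none of these primes can be spared. Over a field of positive characteristic there are three regimes.

\begin{theorem}\label{T:fields}
Over an algebraically closed field of characteristic $p>0$ with $p\nmid d(d-1)$, the morphism $\overline A\colon\cU\gitq\GL_n\to D_{\Cat}\gitq\GL_n$ is
\begin{enumerate}
\item a closed immersion if $p>\kappa$;
\item finite and injective, but not an immersion, if $d<p\le\kappa$;
\item not injective if $p<d$.
\end{enumerate}
Conjecture {\rm\ref{C:main}} is true in the first case and false in the other two.
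\end{theorem}

For example, the conjecture holds for cubics in characteristic $5$ precisely when $n\le7$. The range $p>\kappa$ includes cases with $n\ge p$, in which nondegenerate forms can have automorphisms of order $p$ and averaging over the automorphism group is impossible.

\medskip
\noindent{\bf Sketch of the proof of Theorem \ref{T:main}.}
Following \cite{AI2}, we factor the projectivization of $A$ as
\begin{equation}\label{E:factor}
\cU\xrightarrow{\ \nabla\ }\Gr(n,S_{d-1})_{\Res}\xrightarrow{\ \bA\ }\PP(D),
\end{equation}
where $\nabla(f)$ is the span of the first partial derivatives of $f$. We then show that:
\begin{enumerate}
\item a Hankel-type matrix of $\bA(\bbf)$ is inverse to a Bezoutian of $\bbf$, which yields $\Cat$ and makes $\bA$ a closed immersion into $\PP(D)_{\Cat}$ (Section \ref{S:cat});
\item the morphism $\overline A$ is finite and injective once $d!$ is inverted (Section \ref{S:stability});
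\item in characteristic $p>\kappa$, a Sylow $p$-subgroup of the automorphism group of $f$ has order at most $p$, and $M(f)_d$ is a free module over it (Section \ref{S:wild});
\item for such $p$, every local invariant at $f$ comes from the target, by a matching argument followed by traces and norms (Section \ref{S:local});
\item for $p\le\kappa$ there are explicit obstructions near the Fermat form (Section \ref{S:small}).
\end{enumerate}
The plan in step (4) of comparing slices by means of the torus attached to a direct sum decomposition of $f$ is taken from \cite{FI2}. Other sources are indicated where they are used. We do not determine the least degree of a catalecticant for general $n$; see Remark \ref{R:degree}.

\section{Associated forms and quotients over a ring}\label{S:setup}

Throughout, $G:=\GL_n$ acts on the free module $V$ with coordinates $x_1,\dots,x_n$, and all rings are algebras over $\ZZ_0:=\ZZ[1/d(d-1)]$. When necessary, the base ring is shown as a subscript. Standard basis vectors of exponents are denoted by $\eps_i$.

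\subsection{The morphisms $A$ and $\bA$}
The resultant of $\bbf=(f_1,\dots,f_n)\in S_{d-1}^{\oplus n}$ is an irreducible polynomial over $\ZZ$ of degree $(d-1)^{n-1}$ in each $f_i$ (see \cite{J}). It is a polynomial in the Pl\"ucker coordinates of $\bbf$. We put $\Delta(f):=\Res(\grad f)$, so that $\cU=(S_d)_\Delta$.

If $\Res(\bbf)$ is a unit, then $M(\bbf):=R[x_1,\dots,x_n]/(f_1,\dots,f_n)$ is a projective $R$-module with Hilbert series $(1+t+\dots+t^{d-2})^n$. We need two facts from the duality theory of Scheja and Storch \cite{SS}. First, if
\begin{equation}\label{E:SS}
f_i(x)-f_i(y)=\sum\nolimits_j a_{ij}(x,y)(x_j-y_j),
\end{equation}
then the class of $\det(a_{ij})$ in $M(\bbf)\otimes M(\bbf)$ defines an isomorphism $M(\bbf)^\vee\to M(\bbf)$. Second, the Jacobian determinant $\jac(\bbf)$ is $(d-1)^n$ times a generator of $M(\bbf)_\nu$.

We may therefore define $\bA(\bbf)\in D$ as the functional that factors through $M(\bbf)_\nu$ and sends $\jac(\bbf)$ to $1$. This gives an $\SL_n$-equivariant morphism $(S_{d-1}^{\oplus n})_{\Res}\to D$, homogeneous of degree $-1$ in each $f_i$, with $A(f)=\bA(\grad f)$. The line spanned by $\bA(\bbf)$ depends only on the span of $\bbf$, so we obtain the $G$-equivariant morphisms \eqref{E:factor}.

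\subsection{Invariant theory over a base}
Let a split reductive group scheme act on a finitely generated algebra $E$ over a Noetherian ring. We use the following facts from \cite[\S\S2--3]{FvdK}.
\begin{enumerate}
\item[(G1)] The ring of invariants is finitely generated, and the invariants of a finite equivariant $E$-module form a finite module over it.
\item[(G2)] Each invariant of an equivariant quotient of $E$ has a power that lifts to an invariant of $E$. In particular, given two disjoint invariant closed subschemes, some invariant equals $0$ on one and $1$ on the other.
\end{enumerate}
Taking invariants commutes with flat base change. The morphism from $\Spec E$ to the spectrum of the ring of invariants is surjective, and two points of a geometric fibre have the same image exactly when their orbit closures meet \cite[Thm.~3]{Se}.

\subsection{Slices}
In positive characteristic a slice stable under the whole stabilizer need not exist. We use instead a variant of Luna's theorem \cite{L} (cf.~\cite{BR}) for a subgroup of finite index.

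Let $k=\overline\FF_p$, and let $\Lambda$ be either $k$ or its ring of Witt vectors. Let $X$ be an integral smooth affine $\Lambda$-scheme with a $G$-action, and let $y\in X(k)$ have closed orbit $O$ and smooth stabilizer $H$. Let $K\subset G_\Lambda$ be a split torus or a finite constant subgroup such that $K_k$ is normal of finite index in $H$. Put $\pi:=H/K_k$.

A {\it $K$-slice at $y$} consists of a finite free $\Lambda$-module $\cN$ with a linear $K$-action, a neighbourhood $\Sigma\subset\cN$ of $0\in\cN_k$ defined by inverting a $K$-invariant polynomial, and a $K$-equivariant morphism $\Sigma\to X$. This morphism must send $0$ to $y$ and identify $\cN_k$ with a complement to $T_yO$ in $T_yX_k$. Let $\widehat\cB$ be the completion of $\cO(X)^G$ at the image of $y$. Let $\widehat\cB':=\Lambda[[\cN]]^K$ be the ring of invariant formal functions on $\cN$, which is a completion of $\cO(\Sigma)^K$. Set
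$$\widehat X:=X\times_{X\gitq G}\Spec\widehat\cB,\qquad
\widehat X':=(G\times^K\Sigma)\times_{\Sigma\gitq K}\Spec\widehat\cB'.$$

\begin{lemma}\label{L:slice}
The morphism $\widehat X'\to\widehat X$ is a finite \'etale Galois cover with group $\pi$. The action of $\pi$ commutes with $G$, and over $O$ it is the natural action on the fibres of $G_k/K_k\to G_k/H$. In particular, $\pi$ acts on $\widehat\cB'$ and $\widehat\cB=(\widehat\cB')^\pi$.
\end{lemma}

\begin{proof}
The affine scheme $X':=G\times^K\Sigma$ is smooth over $\Lambda$, and $X'\to X$ is \'etale along the closed orbit $O':=G_k/K_k$. By (G2) we may shrink $\Sigma$ so that it is \'etale everywhere. Let $Z$ be the normalization of $X$ in the function field of $X'$. It is finite over $X$, carries an action of $G$, and contains $X'$ as an open subscheme by Zariski's Main Theorem.

All orbits in $Z$ lying over $O$ have the same dimension, so they are closed. By (G2), some invariant on $Z$ vanishes on $Z\setminus X'$ and equals $1$ on $O'$. Hence $\widehat\cB'$ is the completion of $\cO(Z)^G$ at the image of $O'$, and $\widehat X'$ is the corresponding base change of $Z$. By (G1), $\widehat\cB'$ is a direct factor of $\cO(Z)^G\otimes_{\cO(X)^G}\widehat\cB$. Thus $\widehat X'$ is open and closed in $Z\times_X\widehat X$, and is finite \'etale over $\widehat X$. Both $\widehat X$ and $\widehat X'$ are connected, since their rings of invariants are local. Distinct orbits over $O$ are separated by invariants, so the preimage of $O$ in $\widehat X'$ is $O'$. The degree of the cover is therefore $|\pi|$.

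In the same way, the invariants of $Z\times_XZ$ split $\widehat X'\times_{\widehat X}\widehat X'$ into $G$-stable open and closed pieces, one for each orbit in $O'\times_OO'=\coprod_\pi O'$. Each piece has degree one over $\widehat X'$, so it is the graph of a $G$-equivariant automorphism. These automorphisms give the required action of $\pi$.
\end{proof}

\section{Catalecticants in any number of variables}\label{S:cat}

\subsection{Two mutually inverse matrices}
For binary forms it is classical that the inverse of the B\'ezout matrix is a Hankel matrix. We extend this by pulling back along the symmetrization map $(\PP^1)^{n-1}\to\PP^{n-1}$ and using Dixon's Bezoutian \cite{Di}. In other language, $\sB$ below is a B\'ezout matrix in the sense of \cite{ES} for the Ulrich bundle of rank $(n-1)!$ obtained from this map (see \cite{B}), and $\sH$ is a flattening in the sense of \cite{LO}. Neither theory is needed for the proofs.

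In this section $m:=n-1$ and $e:=d-1$. For $t=(t_1,\dots,t_m)$, let $q(t)\in V$ be the vector whose coordinates are $1$ and the $m$ elementary symmetric polynomials in $t$. Composition with $q$ identifies $S_j$ with the symmetric polynomials of degree at most $j$ in each $t_i$. The Jacobian of $q$, viewed as a map to the chart $x_1=1$, is $J_q=\pm\prod_{i<j}(t_i-t_j)$. For a polynomial $h(t)$ put
$$[h]:=J_q^{-1}\sum\nolimits_{w\in\fS_m}\operatorname{sgn}(w)\,w(h).$$
If $h$ has degree at most $ne-2$ in each variable, then $[h]\in S_\nu$.

Let $\alpha$ and $\beta$ range over the exponents with $0\le\alpha_i<ie$ and $0\le\beta_i<(n-i)e$, respectively. Each range has $m!\,e^m$ elements. For $F\in D$ define the square matrix
$$\sH(F):=\bigl(F([t^{\alpha+\beta}])\bigr)_{\alpha,\beta}.$$
For $\bbf\in S_e^{\oplus n}$ put $g_j:=f_j\circ q$, and define the matrix $\sB(\bbf)=(\sB_{\beta\alpha})$ by
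\begin{equation}\label{E:dixon}
b(s,t):=\frac{\det\bigl(g_j(s_1,\dots,s_i,t_{i+1},\dots,t_m)\bigr)_{0\le i\le m,\ 1\le j\le n}}{(s_1-t_1)\cdots(s_m-t_m)}=\sum_{\alpha,\beta}\sB_{\beta\alpha}s^\beta t^\alpha.
\end{equation}
The quotient is a polynomial because rows $i-1$ and $i$ agree when $s_i=t_i$. Its exponents lie in the stated ranges because $t_i$ occurs in $i$ rows and $s_i$ in $n-i$ rows.

\begin{proposition}\label{P:inverse}
One has $\sH(\bA(\bbf))\cdot\sB(\bbf)=\pm e^{-n}\,\mathrm{Id}$.
\end{proposition}

\begin{proof}
It suffices to treat a general $\bbf$ over $\CC$. Then $f_1,\dots,f_m$ have $e^m$ simple common zeros in $\PP^m$, all in the chart $x_1=1$ and off the branch locus of $q$. Call this set $Z$, and let $J_Z$ be the Jacobian of $f_1,\dots,f_m$ with respect to $x_2,\dots,x_n$. Consider the functional
$$h\mapsto\sum_{z\in Z}\frac{h(z)}{f_n(z)J_Z(z)}$$
on $S_\nu$. It kills the multiples of $f_1,\dots,f_m$. It kills the multiples of $f_n$ by the Euler--Jacobi formula, which says that $\sum_Z h/J_Z=0$ when $\deg h<m(e-1)$ \cite[Ch.~5]{GH}. Euler's identity gives $\jac(\bbf)=\pm ef_nJ_Z$ on $Z$, with a fixed sign. So the functional is $\pm e^n\bA(\bbf)$.

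Let $\widetilde Z:=q^{-1}(Z)$, a set of $m!\,e^m$ points, and let $\omega:=g_n\det(\partial g_j/\partial t_i)_{i,j\le m}$. The chain rule gives
\begin{equation}\label{E:residue}
\bA(\bbf)([t^{\alpha+\beta}])=\pm e^{-n}\sum\nolimits_{\tau\in\widetilde Z}\tau^{\alpha+\beta}/\omega(\tau).
\end{equation}
In \eqref{E:dixon}, replace row $i\ge1$ by its difference with row $i-1$, divided by $s_i-t_i$, and call the new entries $g_{ij}$. For $s,t\in\widetilde Z$, row $0$ is $(0,\dots,0,g_n(t))$, so $b(s,t)=\pm g_n(t)\det(g_{ij})_{1\le i,j\le m}$. This equals $\pm\omega(t)$ if $s=t$. It vanishes if $s\ne t$, because $\sum_i(s_i-t_i)g_{ij}=g_j(s)-g_j(t)=0$ for $j\le m$.

Form the square matrices $E=(\tau^\alpha)$, $E'=(\tau^\beta)$ and $\Omega=\operatorname{diag}(\omega(\tau))$, with rows indexed by $\widetilde Z$. We have shown that $E'\sB E^{T}=\pm\Omega$, so $E$ and $E'$ are invertible. By \eqref{E:residue}, $\sH(\bA(\bbf))=\pm e^{-n}E^{T}\Omega^{-1}E'$, and the claim follows.
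\end{proof}

\subsection{The morphism $\bA$ is a closed immersion}

\begin{proposition}\label{P:cat}
There is a catalecticant over $\ZZ_0$, and there is one of degree $m!\,e^m$ over $\QQ$. For any catalecticant over any $\ZZ_0$-algebra $R$, the morphism
$$\bA\colon\Gr(n,S_{d-1})_{\Res}\to\PP(D)_{\Cat}$$
is a closed immersion.
\end{proposition}

\begin{proof}
By Proposition \ref{P:inverse}, $\det\sB$ is a unit in the coordinate ring of $(S_e^{\oplus n})_{\Res}$ over $\ZZ_0$. Since $\Res$ is irreducible, a comparison of degrees gives $\det\sB=c\Res^{m!}$ with $c\in\ZZ_0^\times$. Let $\cR$ be the subalgebra generated by the coordinates of $\bA(\bbf)$. It is an $\SL_n$-equivariant quotient of $\cO(D)$. It contains $\det\sH(\bA(\bbf))$, hence the invariant $\Res^{-m!}$. By (G2), a power of $\Res^{-m!}$ lifts to an invariant on $D$, which we may take to be homogeneous. Over $\QQ$, the Reynolds operator applied to $\det\sH$ gives a lift of a nonzero multiple of $\Res^{-m!}$ itself.

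For the last statement it suffices to show that, for every $j\ge1$, the algebra $\cR[\Res^j]$ contains all Pl\"ucker coordinates. Indeed, it then contains $\Res^{\pm1}$, and we conclude by taking degree zero parts and tensoring with $R$.

This algebra contains $\Res^{\pm m!}$, so by Cramer's rule it contains the entries of $\sB$. Setting all $s_i=0$ and all $t_i=1$ in \eqref{E:dixon}, we see that it contains $\det(f_l(v_i))_{i,l}$, where $v_i=q(0,\dots,0,1,\dots,1)$ with $i$ zeros. The vectors $v_0,\dots,v_m$ form a basis of $\ZZ^n$. Over any algebraically closed field, the $\SL_n$-translates of this determinant are, up to scalars, the analogous determinants for all bases of $V$. These span $\bigwedge^nS_e^\vee$, since evaluations at points span $S_e^\vee$ and bases are dense in $V^n$. Thus the $\SL_n$-submodule $\cR[\Res^j]\cap\bigwedge^nS_e^\vee$ surjects onto $\bigwedge^nS_e^\vee$ modulo every maximal ideal of $\ZZ_0$. It is therefore the whole module.
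\end{proof}

From now on $Y:=\PP(D)_{\Cat}$. Note that $\cO(Y)^G=\cO(D_{\Cat})^G$.

\begin{remark}\label{R:choice}
By \eqref{E:cat}, suitable powers of any two catalecticants agree on the image of $\bA$ up to a unit. An invariant on $Y$ is a fraction whose denominator can be taken to be such a power. Hence the image of $\cO(Y)^G\to\cO(\cU)^G$ does not depend on the choice of $\Cat$. We fix a catalecticant defined over $\ZZ_0$.
\end{remark}

\begin{remark}\label{R:degree}
A polynomial satisfying \eqref{E:cat} has degree $j(d-1)^{n-1}$, so over $\QQ$ our degree is within a factor $(n-1)!$ of the minimum. For $n=3$ the minimum $j=1$ is attained over $\QQ$. Indeed, identifying the two index sets by exchanging $t_1$ and $t_2$ makes $\sH$ skew-symmetric, and its Pfaffian can replace the determinant. We do not know whether $j=1$ is attained for all $n$ and $d$.
\end{remark}

\section{The gradient morphism and closed orbits}\label{S:stability}

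In this section $k$ is an algebraically closed field in which $d!\ne0$, and $f\in\cU(k)$. In characteristic zero the statements about stabilizers and stability below are due to Fedorchuk and to Fedorchuk and Isaev \cite{F}, \cite{FI2}. We give proofs that are valid over $k$.

\subsection{Stabilizers}
Let $\Gamma\subset G_k$ be the stabilizer of $f$. The partial derivatives of $f$ form a regular sequence of degree at least $2$, so they have no linear syzygies. Thus $\xi\mapsto\xi f$ is an isomorphism $\mathfrak{gl}_n\to\fj(f)_d$. Consequently $\Gamma$ is finite and reduced, all orbits in $\cU_k$ are closed, and $T_f(Gf)=\fj(f)_d$.

Let $\theta$ be the symmetric $d$-linear form with $\theta(v,\dots,v)=f(v)$. Nondegeneracy means that
\begin{equation}\label{E:phi}
\varphi(v):=\theta(v,\dots,v,\cdot\,)\in V^\vee\quad\text{is nonzero for all }v\ne0.
\end{equation}
Put $W:=\nabla(f)$, and let $H\subset G_k$ be the stabilizer of $W$.

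\begin{lemma}\label{L:sum}
There is a decomposition $V=V_1\oplus\dots\oplus V_r$, with summands permuted by $\Gamma$, such that $f=f^{(1)}+\dots+f^{(r)}$ with $f^{(i)}$ a form on $V_i$, and
\begin{equation}\label{E:fibre}
\{g\in S_d\mid\text{all first partial derivatives of $g$ lie in }W\}=\langle f^{(1)},\dots,f^{(r)}\rangle.
\end{equation}
Let $T$ be the torus that acts by a scalar on each $V_i$. Then $H$ is smooth, $H=T\Gamma$, and $\mu:=T\cap\Gamma$ is the $d$-torsion subgroup of $T$.
\end{lemma}

\begin{proof}
We use Harrison's centre \cite{H}, that is, the space of all $\xi\in\End(V)$ for which $\theta(\xi v_1,v_2,\dots,v_d)$ is symmetric. These symmetric forms are exactly the polarizations of the elements on the left of \eqref{E:fibre}. An element of the centre may be moved from any argument of $\theta$ to any other. As $d\ge3$, it follows that the centre is a commutative algebra. If $\xi$ lies in the centre, $\xi^2=0$ and $v=\xi u$, then $\theta(v,v,\dots)=\theta(\xi^2u,u,\dots)=0$, so $v=0$ by \eqref{E:phi}. The centre is thus reduced, hence isomorphic to $k^r$. Its primitive idempotents give the decomposition and \eqref{E:fibre}.

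If $g\in H(k)$, then $gf=\sum c_if^{(i)}$ with all $c_i\ne0$, so $g\in T\Gamma$. If $\xi$ lies in the Lie algebra of $H$, then $\xi f$ belongs to the space \eqref{E:fibre}. So this Lie algebra has dimension at most $r=\dim T$, and $H$ is smooth. The description of $\mu$ is immediate.
\end{proof}

\begin{lemma}\label{L:complement}
There is a $\Gamma$-stable subspace $N$ with $S_d=\fj(f)_d\oplus N$.
\end{lemma}

\begin{proof}
If $\nu<d$, take $N=0$. Otherwise consider the matrix
$$(a_{ij}):=\int_0^1\Hess(f)\bigl(y+\lambda(x-y)\bigr)\,d\lambda,$$
where the formal integration divides only by integers less than $d$. It satisfies \eqref{E:SS} for $\bbf=\grad f$, and $\Gamma$ multiplies its determinant by a character. The component of bidegree $(d,\nu-d)$ of this determinant defines a map $M(f)_{\nu-d}^\vee\to S_d$ whose composite with $S_d\to M(f)_d$ is bijective. Let $N$ be its image.
\end{proof}

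\subsection{Preservation of stability}
We view the gradient of $g\in S_d$ as the tensor $\sum_ix_i\otimes\partial g/\partial x_i\in S_1\otimes S_{d-1}$, with one copy of $\SL_n$ acting on each factor.

\begin{proposition}\label{P:stability}
If $g\in S_d$ is semistable, then $\grad g$ is semistable for $\SL_n\times\SL_n$. For $f\in\cU(k)$, the $G$-orbit of $\nabla(f)$ is closed in $\Gr(n,S_{d-1})_{\Res}$.
\end{proposition}

\begin{proof}
By the Hilbert--Mumford criterion \cite{K}, the closed orbit in an orbit closure is reached by a one-parameter subgroup. Suppose that $\grad g$ has a limit under a one-parameter subgroup $(\lambda_1,\lambda_2)$. Conjugating $\lambda_i$ inside its parabolic subgroup affects neither the existence nor the orbit of the limit. Two parabolic subgroups share a maximal torus, so we may assume that $\lambda_1$ and $\lambda_2$ act on $x_i$ with weights $a_i$ and $b_i$.

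If $x^\alpha$ occurs in $g$ and $\alpha_i>0$, then $x_i\otimes x^{\alpha-\eps_i}$ occurs in $\grad g$, since $d!\ne0$. So its weight $w_{\alpha,i}=a_i+b\cdot\alpha-b_i$ is nonnegative. Moreover,
$$\sum\nolimits_i\alpha_iw_{\alpha,i}=c\cdot\alpha,\qquad\text{where }c:=a+(d-1)b.$$
If the limit is $0$, then all $w_{\alpha,i}$ are positive and $c$ destabilizes $g$. This proves the first statement.

Now let $g=f$. The limit of $f$ under $c$ exists, lies in $\cU$ because $\Delta$ is invariant, and is fixed by $c$. Stabilizers in $\cU$ are finite, so $c=0$. Hence all $w_{\alpha,i}$ vanish, and the limit of $\grad f$ is $\grad f$ itself. Thus the $\SL_n\times\SL_n$-orbit of $\grad f$ is closed. Scalar multiplication from $\mathbb G_m\times\{\Res=\Delta(f)\}$ to $\{\Res\ne0\}$ is finite, so the $G\times G$-orbit of $\grad f$ is closed in $\{\Res\ne0\}$. This orbit is the preimage of $G\cdot\nabla(f)$.
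\end{proof}

\begin{corollary}\label{C:finite}
The morphism $\cU_k\to Y_k$ sends distinct orbits to distinct closed orbits, and the stabilizer of the image of $f$ is $H$. Over $R=k$ and over $R=\ZZ[1/\kappa!]$, the ring $\cO(\cU)^G$ is finite over $\cO(Y)^G$.
\end{corollary}

\begin{proof}
By \eqref{E:fibre}, nondegenerate forms with the same image under $\nabla$ are equivalent. So the first sentence follows from Propositions \ref{P:cat} and \ref{P:stability}.

Let $E:=\cO(S_d)^{\SL_n}$ and $E':=\cO(S_1\otimes S_{d-1})^{\SL_n\times\SL_n}$. Proposition \ref{P:stability}, applied to every geometric fibre, shows that each element of $E$ of positive degree is nilpotent modulo $E'_{>0}E$. By the graded Nakayama lemma, $E$ is finite over $E'$. Inverting $\Res$ and passing to degree zero, we find that $\cO(\cU)^G$ is finite over $\cO(\Gr(n,S_{d-1})_{\Res})^G$. The latter ring is finite over $\cO(Y)^G$ by Proposition \ref{P:cat} and (G1).
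\end{proof}

\section{Automorphisms of order $p$}\label{S:wild}

We keep the notation of Section \ref{S:stability} and assume that $k$ has characteristic $p>d$. In particular, $p\ge5$.

\subsection{Jordan blocks}

\begin{lemma}\label{L:socle}
Let $P\subset\Gamma$ be an abelian $p$-group, and let $V'\subset V$ be a submodule on which some $\sigma\in P$ has a single Jordan block, with fixed vector $v\ne0$. If an element $z$ of the group algebra $kP$ does not annihilate $V'\otimes V'$, then $\varphi(v)\in zV^\vee$.
\end{lemma}

\begin{proof}
Each element of $P$ acts on $V'$ as a polynomial in $\sigma$, and it fixes $v$. So $kP$ acts on $V'\otimes V'\cong k[z_1,z_2]/(z_1^b,z_2^b)$ by multiplication operators, where $b=\dim V'$. Every nonzero ideal of this ring contains the socle, whence $v\otimes v\in z(V'\otimes V')$. Now apply the $P$-equivariant map $u\otimes u'\mapsto\theta(u,u',v,\dots,v,\cdot\,)$.
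\end{proof}

\begin{lemma}\label{L:jordan}
If $\sigma\in\Gamma$ has order $p$, then its Jordan blocks on $V$ have size $1$ or $p$.
\end{lemma}

\begin{proof}
The dimension of $K_a(V):=V^\sigma\cap(\sigma-1)^aV$ is the number of blocks of size greater than $a$. Let $1\le a\le p-2$ and $0\ne v=(\sigma-1)^au\in K_a(V)$. Then $u$ generates a block $V'$ of size $a+1$. On $V'\otimes V'$ the element $(\sigma-1)^{a+1}$ acts as $(z_1+z_2+z_1z_2)^{a+1}$, which has the nonzero term $(a+1)z_1^az_2$. By Lemma \ref{L:socle}, $\varphi$ maps $K_a(V)$ to $K_{a+1}(V^\vee)$. As $\varphi$ is homogeneous and vanishes only at $0$, we get $\dim K_a(V)\le\dim K_{a+1}(V^\vee)=\dim K_{a+1}(V)$. So there is no block of size $a+1$.
\end{proof}

\subsection{Sylow subgroups}

\begin{lemma}\label{L:sylow}
If $n\le p+2$, then $p^2$ does not divide $|\Gamma|$.
\end{lemma}

\begin{proof}
Suppose that $P\subset\Gamma$ has order $p^2$. By Lemma \ref{L:jordan}, an element of order $p$ has one block of size $p$, and its fixed space has dimension $n-p+1\le3$. If $P$ were cyclic with generator $\tau$, then $(\tau-1)^{p(p-1)}=(\tau^p-1)^{p-1}$ would be nonzero on $V$, which is impossible as $n<p(p-1)$. So $P=\langle\sigma,\tau\rangle\cong(\ZZ/p)^2$.

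Let $\ex(z):=\sum_{i<p}z^i/i!$. Modulo $z^p$ this polynomial is inverted by the truncated logarithm. We can therefore write $kP=k[z,w]/(z^p,w^p)$ with $\sigma=\ex(z)$ and $\tau=\ex(w)$. On $V':=zV\cong k[z]/(z^{p-1})$ the element $w$ acts as a polynomial $h(z)=\lambda z+\cdots$ of degree at most $p-2$.

Put $\gamma(a,b):=\sum_{0<i<p}a^ib^{p-i}/(i!\,(p-i)!)$. For commuting $a,b$ with $a^{p-1}=b^{p-1}=0$ we have
$$\ex(a)\ex(b)=\ex\bigl(a+b+\gamma(a,b)\bigr).$$
Indeed, the homogeneous parts $\gamma_i$ of the left side satisfy $(a+b)\gamma_i=(i+1)\gamma_{i+1}$, with $\gamma_0=1$, $\gamma_p=\gamma$ and $\gamma^2=0$. Hence $z$ and $w$ act on $V'\otimes V'\cong E:=k[z_1,z_2]/(z_1^{p-1},z_2^{p-1})$ as multiplication by
$$s:=z_1+z_2+\gamma(z_1,z_2)\quad\text{and}\quad t:=h(z_1)+h(z_2)+\gamma(h(z_1),h(z_2)).$$
The $k[z]$-module $zV^\vee$ is cyclic, so $z(w-h'(z))$ annihilates $V^\vee$ for some polynomial $h'$. By Lemma \ref{L:socle} and \eqref{E:phi}, it also annihilates $V'\otimes V'$. Therefore $s(t-\lambda s)\in k[s]$. Now $s^p=0$, while $(z_1+z_2)^{p-1}\ne0$ in $E$. So if $s(t-\lambda s)$ is nonzero, its lowest homogeneous part is a multiple of $(z_1+z_2)^i$ for some $i\le p-1$.

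Suppose that $h(z)-\lambda z$ has order $j$ with $2\le j\le p-2$. The lowest part of $s(t-\lambda s)$ is then a nonzero multiple of $(z_1+z_2)(z_1^j+z_2^j)$. This is not proportional to $(z_1+z_2)^{j+1}$ in $E$. For $j=2$, compare the coefficients of $z_1^3$ and $z_1^2z_2$. For $j\ge3$, compare those of $z_1^jz_2$ and $z_1^{j-1}z_2^2$. Thus $h(z)=\lambda z$, and
$$s(t-\lambda s)=(\lambda^p-\lambda)(z_1+z_2)\gamma(z_1,z_2)=(\lambda^p-\lambda)\gamma_{p+1}(z_1,z_2).$$
The element $\gamma_{p+1}$ has degree $p+1$ and is nonzero in $E$, since it contains $z_1^3z_2^{p-2}$. So $\lambda\in\FF_p$. Then $\tau\sigma^{-\lambda}$ has order $p$ and fixes $V'$ pointwise. This is a contradiction, because $\dim V'=p-1\ge4$.
\end{proof}

\begin{proposition}\label{P:wild}
Let $p>\kappa$, and let $P$ be a nontrivial Sylow $p$-subgroup of $\Gamma$. Then $|P|=p$, and the complement $N$ of Lemma {\rm\ref{L:complement}} is a free $kP$-module. Moreover, either $P$ preserves each $V_i$, or $f$ is equivalent to $x_1^d+\dots+x_n^d$.
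\end{proposition}

\begin{proof}
By Lemmas \ref{L:jordan} and \ref{L:sylow}, $|P|=p$ and $V\cong kP\oplus k^c$. As $p>\kappa$, either $c\le1$, or $c=2$ and $d=3$. In each case $\binom{c+d-1}{d}=c^2$. Since $d<p$, the module $S_d$ is the sum of a free module and $\binom{c+d-1}{d}$ trivial lines. Also, $\fj(f)_d\cong\End(V)$ is the sum of a free module and $c^2$ trivial lines. By the Krull--Schmidt theorem, $N$ is free.

If $P$ moves some $V_i$, then $p$ of the summands are lines, because $n<2p$. What remains of $f$ is a form in at most one variable or a nondegenerate binary cubic, and such a form is diagonalizable.
\end{proof}

\section{The local structure of $\overline A$ for $p>\kappa$}\label{S:local}

Fix a prime $p>\kappa$. Let $k=\overline\FF_p$, let $\Lambda$ be its ring of Witt vectors, and let $f\in\cU(k)$ have image $y\in Y(k)$. We use the notation of Lemmas \ref{L:sum} and \ref{L:complement}, with coordinates adapted to $V=\bigoplus V_i$. An element $t\in T$ multiplies the coordinates of $V_i$ by $t_i$. A function $\ell$ is said to have {\it weight} $a\in\ZZ^r$ if $\ell(t\,\cdot\,)=t^a\ell(\cdot)$. Put $\pi:=H/T=\Gamma/\mu$.

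\subsection{Comparison of the slices}
The map $u\mapsto f+u$ on $N$ gives a $\Gamma$-slice for $\cU_k$. By Lemma \ref{L:slice}, the completion of $\cO(\cU_k)^G$ at $f$ is $k[[N]]^\Gamma$.

To construct a $T$-slice for $Y_\Lambda$ at $y$, lift each $f^{(i)}$ to $\Lambda$ and let $F\in D_\Lambda$ be the associated form of the sum. It is an eigenvector of $T$. Choose eigenvectors of $T$ in $D_\Lambda$ that reduce to a basis of $D_k/(kF+\mathfrak{gl}_nF)$. Let $\cN$ be their span, twisted by the inverse of the character of $F$. Then $w\mapsto[F+w]$ defines a $T$-slice. By Corollary \ref{C:finite}, Lemma \ref{L:slice} applies. So the completion of $\cO(Y_\Lambda)^G$ at $y$ is $\widehat\cB=(\widehat\cB')^\pi$, where $\widehat\cB'=\Lambda[[\cN]]^T$.

The morphism $\Spec k[[N]]\to\widehat Y$, $u\mapsto[A(f+u)]$, has a unique lift $\iota$ to the finite \'etale cover $\widehat Y'$ that sends the closed point to $[1,0]$. Pulling back by $\iota$ gives a local homomorphism
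$$\psi\colon\widehat\cB'\to k[[N]],$$
which extends the map $\widehat\cB\to k[[N]]^\Gamma$ induced by $A$.

This homomorphism is $\Gamma$-equivariant, where $\Gamma$ acts on $\widehat\cB'$ through $\pi$. To see this, let $\gamma\in\Gamma$, and let $\delta_\gamma$ be the covering transformation that extends $gT\mapsto g\gamma^{-1}T$. The morphisms $\iota\circ\gamma$ and $\gamma\cdot(\delta_\gamma\circ\iota)$ lift the same morphism and agree at the closed point, so they coincide. In particular, $\psi$ takes values in $k[[N]]^\mu$.

Let $L\colon N\to\cN_k=T_yY_k/T_y(Gy)$ be induced by the differential of $A$. Since $G\times\Sigma\to G\times^T\Sigma$ is smooth, we can write $\iota(u)=[g(u),s(u)]$ with $g(0)=1$ and $s(0)=0$. The linear part of $s$ is then $L$. Hence, for a homogeneous $h\in\Lambda[\cN]^T$ of degree $j$,
\begin{equation}\label{E:leading}
\psi(h)=h\circ L+(\text{terms of degree}>j).
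\end{equation}

\subsection{Lifting invariants of $\mu$}

\begin{lemma}\label{L:hall}
Let $a^1,\dots,a^j\in\ZZ_{\ge0}^r$ each have coordinate sum $d$, and suppose that $\sum_la^l\in d\ZZ^r$. Then there are indices $i(l)$ with $a^l_{i(l)}>0$ and $\sum_l(a^l-d\eps_{i(l)})=0$.
\end{lemma}

\begin{proof}
Write $\sum_la^l=db$, so that $\sum_ib_i=j$. Take $b_i$ copies of each index $i$, and join $l$ to the copies of $i$ whenever $a^l_i>0$. For a set $Q$ of values of $l$, the number of neighbours is at least $\frac1d\sum_{l\in Q}\sum_ia^l_i=|Q|$. Hall's marriage theorem gives a perfect matching.
\end{proof}

\begin{proposition}\label{P:torus}
The homomorphism $\psi\colon\widehat\cB'\to k[[N]]^\mu$ is surjective.
\end{proposition}

\begin{proof}
The ideal $\fj(f)$ is $T$-stable, so $N\cong M(f)_d$ is graded by the multidegrees $a\in\ZZ_{\ge0}^r$ with sum $d$. Let $\ell$ be a linear function on $M(f)_d$ of weight $a$, and let $a_i>0$. We claim that $\ell=\ell'\circ L$ for some linear function $\ell'$ on $\cN_k$ of weight $a-d\eps_i$.

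The tangent space to the Grassmannian at $W$ is $\Hom(W,M(f)_{d-1})$. On it define
$$\ell'(\chi):=\frac1{a_i}\,\ell\Bigl(\sum_{x_l\in V_i^\vee}x_l\,\chi(\partial f/\partial x_l)\Bigr).$$
This function has weight $a-d\eps_i$. The differential of $\nabla$ sends $g\in S_d$ to the map $\chi_g\colon\partial f/\partial x_l\mapsto\partial g/\partial x_l$. Euler's identity on $V_i$ gives $\ell'(\chi_g)=\ell(g)$. In particular, $\ell'$ vanishes on $T_W(GW)=\{\chi_g\mid g\in\fj(f)_d\}$. By Proposition \ref{P:cat}, the normal space to $GW$ embeds $T$-equivariantly in $\cN_k$. So $\ell'$ extends to a function of the same weight on $\cN_k$, and the claim is proved.

The ring $k[N]^\mu$ is spanned by products $\ell_1\cdots\ell_j$ of linear functions whose weights $a^l$ have sum in $d\ZZ^r$. Choose $i(l)$ by Lemma \ref{L:hall} and apply the claim to each factor. The resulting product is $T$-invariant and lifts to $\Lambda[\cN]^T$. The proposition now follows from \eqref{E:leading} by successive approximation.
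\end{proof}

\subsection{Lifting invariants of $\Gamma$}

\begin{proposition}\label{P:local}
Every nonzero homogeneous element of $k[N]^\Gamma$ is the lowest homogeneous part of an element of $\psi(\widehat\cB)$.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$. It maps isomorphically onto one of $\pi$. By averaging over $\pi/P$, it is enough to prove the statement for $k[N]^{\mu P}$ and $\psi((\widehat\cB')^P)$. If $P$ is trivial, this is Proposition \ref{P:torus}. Otherwise we consider the two cases of Proposition \ref{P:wild}.

In each case $N$ will have coordinates that are eigenvectors of $\mu$ and are permuted freely by $P$. Then $k[N]^{\mu P}$ is spanned by the $P$-orbit sums of $\mu$-invariant monomials $w$. If $w$ is not fixed by $P$, write $w=\psi(b)$. Its orbit sum is $\psi(\sum_{\sigma\in P}\sigma b)$, as required. So only the monomials fixed by both $\mu$ and $P$ remain.

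\smallskip
{\it Case 1: $P$ preserves each $V_i$.} Then $P$ commutes with $\mu$. Each eigenspace of $\mu$ in $N^\vee$ is a direct summand of a free $kP$-module, hence free, and this provides the coordinates. A $P$-fixed monomial has the form $w=\prod_{\sigma\in P}\sigma w_0$ for a monomial $w_0$. The character by which $\mu$ acts on $w$ is the $p$th power of its character on $w_0$, and $p\nmid|\mu|$. So if $w$ is $\mu$-invariant, then so is $w_0$. Writing $w_0=\psi(b)$, we get $w=\psi(\prod_{\sigma\in P}\sigma b)$.

\smallskip
{\it Case 2: $f=x_1^d+\dots+x_n^d$.} Here $T$ is the diagonal torus and $\Gamma=\mu\rtimes\fS_n$. We let $P$ permute $x_1,\dots,x_p$ cyclically. Call $a\in\ZZ^n$ {\it admissible} if $0\le a_i\le d-2$ for all $i$ and $\sum a_i=d$. We take $N=\{\sum u_ax^a\}$, with the sum over admissible $a$. The group $P$ permutes the $u_a$ freely, because $d<p$ and $(n-p)(d-2)<d$.

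Let $\rho:=(d-2,\dots,d-2)$. The functional $A(f)$ vanishes on all monomials other than $x^\rho$. The functions $c_\alpha(F):=F(x^\alpha)/F(x^\rho)$, $\alpha\ne\rho$, are coordinates on $\PP(D)$ centred at $y$. The tangent space to $Gy$ is spanned by the coordinate directions $\alpha=\rho+\eps_i-\eps_j$. We may therefore take the slice on which these particular coordinates vanish. This slice is $\fS_n$-stable, so the covering transformations are $[g,s]\mapsto[g\gamma^{-1},\gamma s]$. Thus $\pi=\fS_n$ acts on $\widehat\cB'$ by permuting the remaining $c_\alpha$.

For $a$ admissible and $a_i>0$, put $\ell_{a,i}:=-(d/a_i)\,c_{\rho+d\eps_i-a}$. This is a linear function on $\cN$ of weight $a-d\eps_i$. The functional $A(f+u)$ kills $x^{\rho+\eps_i-a}(dx_i^{d-1}+\partial u/\partial x_i)$. To first order in $u$, this says that $\ell_{a,i}\circ L=u_a$.

Now let $w=\prod_l\prod_{\sigma\in P}u_{\sigma a^l}$ be $\mu$-invariant. For $a\in\ZZ^n$ write
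$$\overline a:=(a_1+\dots+a_p,\ a_{p+1},\dots,a_n).$$
Since $p\nmid d$, the invariance of $w$ says that $\sum_l\overline{a^l}$ is divisible by $d$. Apply Lemma \ref{L:hall} to the vectors $\overline{a^l}$. Whenever it selects the first coordinate, choose any $i\le p$ with $a^l_i>0$. We obtain indices $i(l)$ with $a^l_{i(l)}>0$ such that $b:=\sum_l(a^l-d\eps_{i(l)})$ satisfies $\overline b=0$. Then $\sum_{\sigma\in P}\sigma b=0$, so
$$h:=\prod\nolimits_l\prod\nolimits_{\sigma\in P}\ell_{\sigma a^l,\,\sigma i(l)}$$
is invariant under both $T$ and $P$. By \eqref{E:leading}, the lowest part of $\psi(h)$ is $w$.
\end{proof}

\subsection{Passage to an arbitrary base}

\begin{proposition}\label{P:sufficient}
If $\kappa!$ is invertible in $R$, then $\cO(Y_R)^G\to\cO(\cU_R)^G$ is surjective.
\end{proposition}

\begin{proof}
Let $\ZZ_1:=\ZZ[1/\kappa!]$, $\cB:=\cO(Y_{\ZZ_1})^G$, $\cC_R:=\cO(\cU_R)^G$ and $\cC:=\cC_{\ZZ_1}$. Take a prime $p>\kappa$. By Corollary \ref{C:finite}, (G1) and (G2), the morphism $\Spec\cC_k\to\Spec(\cB\otimes\Lambda)$ is finite and injective on closed points. Each map of completed local rings $\widehat\cB\to k[[N]]^\Gamma$ is thus finite. It has dense image by Proposition \ref{P:local}, so it is surjective by Nakayama's lemma. Hence $\cB\otimes\Lambda\to\cC_k$ is surjective. Since $\cC_k=\cC_{\FF_p}\otimes k$, the composite
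\begin{equation}\label{E:modp}
\cB\longrightarrow\cC/p\,\cC\hookrightarrow\cC_{\FF_p}
\end{equation}
is surjective.

The cokernel of $\cB\to\cC$ is a finite $\cB$-module, and by \eqref{E:modp} it is divisible by every prime $p>\kappa$. Each maximal ideal of the finitely generated $\ZZ_1$-algebra $\cB$ contains such a prime. So the cokernel is zero.

It remains to see that $\cC_R=\cC\otimes R$. The ring $\cC$ is the kernel of the map $\cO(\cU)\to\cO(G\times\cU)$ given by the difference of the action and the projection. Its source and target are torsion-free $\ZZ_1$-modules. By \eqref{E:modp}, every invariant modulo $p$ lifts to $\cC$, which implies that its cokernel is torsion-free as well. Therefore its kernel commutes with every base change.
\end{proof}

\section{Small primes and the proofs of Theorems \ref{T:main} and \ref{T:fields}}\label{S:small}

Let $p\le\kappa$ be a prime not dividing $d(d-1)$, and let $k$ and $\Lambda$ be as before. Put $f_0:=x_1^d+\dots+x_n^d$ and $\cC_0:=\cO(\cU_{\ZZ_0})^G$. By flatness, $\cO(\cU_\Lambda)^G=\cC_0\otimes\Lambda$.

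\begin{proposition}\label{P:necessary}
There is an $I\in\cC_0$ for which the conclusion of Conjecture {\rm\ref{C:main}} fails over every field of characteristic $p$. If $p<d$, then two inequivalent forms in $\cU(k)$ have proportional associated forms.
\end{proposition}

We may enlarge the field so that it contains $k$. The proof occupies the next two subsections.

\subsection{The case $p<d$}
Here $3\le p\le d-2$. For $t\in k^\times$ let
$$h_t:=x_1^d+x_1^{d-p}x_2^p+tx_2^d+x_3^d+\dots+x_n^d.$$
The ideal $\fj(h_t)=(x_1^{d-1}+x_1^{d-p-1}x_2^p,\ x_2^{d-1},\dots,x_n^{d-1})$ has finite colength and does not depend on $t$. So the forms $h_t$ are nondegenerate, and their associated forms are proportional.

Rescaling $x_2$ shows that $f_0+c\,x_1^{d-p}x_2^p$ is equivalent to some $h_t$ for each $c\ne0$. Suppose that all $h_t$ were equivalent. As at the start of Section \ref{S:stability}, orbits in $\cU_k$ are closed and $T_{f_0}(Gf_0)=\fj(f_0)_d$; that argument does not use $p>d$. The whole line $f_0+c\,x_1^{d-p}x_2^p$ would then lie in $Gf_0$, which would give $x_1^{d-p}x_2^p\in\fj(f_0)$. This is false, since both exponents are at most $d-2$.

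Hence two of the $h_t$ are inequivalent. By (G2) they are separated by an element of $\cC_0\otimes\Lambda$, and so by some $I\in\cC_0$. On the other hand, $J(A(h_t))$ is independent of $t$ for every invariant $J$.

\subsection{The case $d<p\le\kappa$}
Now $n\ge p+2$, and $n\ge p+3$ if $d=3$. We use the groups $T$, $\mu$, $\Gamma$, $P$, the space $N$ and its coordinates $u_a$ from Case 2 of the proof of Proposition \ref{P:local}. The new feature is that $P$ fixes an admissible exponent, namely
$$a^0:=\begin{cases}2\eps_{p+1}+(d-2)\eps_{p+2}&\text{if }d\ge4,\\ \eps_{p+1}+\eps_{p+2}+\eps_{p+3}&\text{if }d=3.\end{cases}$$
For $j>p$, the exponent $b^j:=\eps_1+\dots+\eps_{d-1}+\eps_j$ is admissible and has a free $P$-orbit. Choose integers $m_j\ge0$ with $a^0_j+pm_j\equiv0\pmod d$. Summing these congruences gives $\sum_jm_j\equiv0\pmod d$. The $P$-fixed monomial
$$w:=u_{a^0}\prod_{j>p}\prod_{\sigma\in P}u_{\sigma b^j}^{\,m_j}$$
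has weight $(d-1)\sum_jm_j$ in each of the first $p$ places and $a^0_j+pm_j$ in place $j>p$. It is therefore $\mu$-invariant.

Apply Lemma \ref{L:slice} to $X=\cU_\Lambda$ with $K=\Gamma$. It identifies the completion of $\cC_0\otimes\Lambda$ at $f_0\in\cU(k)$ with $\Lambda[[N]]^\Gamma$. This ring contains the sum of the distinct $\fS_n$-translates of $w$. Hence there is an $I\in\cC_0$ such that the coefficient of $w$ in the expansion of $I(f_0+u)$ is nonzero modulo $p$.

Let $J$ be an invariant rational function on $D$ in characteristic $p$ that is regular at $A(f_0)$. We show that $w$ does not occur in $J(A(f_0+u))$. Introduce a variable $v_{a,i}$ of weight $a-d\eps_i$ for each admissible $a$ and each $i$ with $a_i>0$. Consider the subspace
$$W(v):=\Bigl\langle\, dx_i^{d-1}+\sum\nolimits_aa_iv_{a,i}\,x^{a-\eps_i}\ \Big|\ i=1,\dots,n\Bigr\rangle.$$
The map $v\mapsto W(v)$ is equivariant for $T$ and $\fS_n$. So the power series $\Phi(v):=J(\bA(W(v)))$ is invariant under both groups. The substitution $v_{a,i}=u_a$ turns $\Phi$ into $J(A(f_0+u))$. Thus the coefficient of $w$ is the sum of the coefficients in $\Phi$ of the monomials of weight zero that specialize to $w$. The group $P$ permutes these monomials and preserves their coefficients.

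None of these monomials is fixed by $P$. Indeed, a fixed one would be the product of a single variable $v_{a^0,i}$ and of full $P$-orbits of other variables. Choose $j\ne i$ with $a^0_j>0$. Each full orbit contributes a multiple of $p$ to the weight in place $j$. That weight is therefore congruent to $a^0_j$ modulo $p$, and it is nonzero because $0<a^0_j<p$.

So all orbits have $p$ elements, and the coefficient of $w$ is zero. Hence $I\ne J\circ A$, which completes the proof of Proposition \ref{P:necessary}.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
Catalecticants are provided by Proposition \ref{P:cat}. The implication $(2)\Rightarrow(1)$ is Proposition \ref{P:sufficient} together with Remark \ref{R:choice}. If (2) fails, then $R$ maps to a field of some characteristic $p\le\kappa$, and $p\nmid d(d-1)$. Let $I$ be the invariant of Proposition \ref{P:necessary}. An identity $I=J\circ A$ over $R$ would specialize to that field, so (1) fails.
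\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:fields}}]
Part (1), and with it the conjecture for $p>\kappa$, is a case of Theorem \ref{T:main}. For $d<p\le\kappa$, the morphism $\overline A$ is finite and injective by Corollary \ref{C:finite}. A finite immersion is closed, so by Theorem \ref{T:main} it is not an immersion. Part (3) and the failure of the conjecture for $p\le\kappa$ follow from Proposition \ref{P:necessary}.
\end{proof}

\end{document}
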